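\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\setlist[enumerate,1]{label={\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{On free and special transposed Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the free transposed Poisson algebra over a field of characteristic zero: it is a subdirect product of a free Lie algebra and an algebra of differential polynomials. Hence the identities of transposed Poisson algebras are exactly those shared by the Lie algebras with zero product and by $\F[t]$ with the bracket $fg'-f'g$. We deduce a formula for the dimensions of the transposed Poisson operad. We then prove two embedding theorems for arbitrary transposed Poisson algebras in characteristic different from two. Every such algebra is a mutation of the degree one component of a graded Poisson algebra, which proves a conjecture of Sartayev, and its Kantor double is a special Jordan superalgebra.
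\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field of characteristic different from two. A transposed Poisson algebra is a vector space $\cP$ with an associative commutative product $\circ$ and a Lie bracket related by
$$2a\circ[b,c]=[a\circ b,c]+[b,a\circ c].$$
This class was defined by Bai, Bai, Guo and Wu \cite{tpa}. Its members are the commutative Gelfand--Dorfman algebras \cite{sar}, they arise by polarizing weak-Leibniz algebras \cite{dzh}, and their Kantor doubles are Jordan superalgebras \cite{fo24}. See \cite{bfk} for a survey.

There are two basic kinds of examples. The first is a Lie algebra with zero product. The second is an associative commutative algebra with a derivation $D$, equipped with the bracket
\begin{equation}\label{wr}
[a,b]=aD(b)-D(a)b
\end{equation}
and with its own product or, more generally, a mutation $a\circ b=qab$. All unital algebras are of the second kind \cite{tpa}. Fern\'andez Ouaridi \cite{fo26} proved that so are the non-trivial simple finite-dimensional algebras over an algebraically closed field of characteristic $p>3$. He also split every finite-dimensional algebra over an algebraically closed field into a unital ideal and an ideal with nilpotent product, and noted that the latter lacks a comparable description. Our purpose is to determine how far an arbitrary transposed Poisson algebra is from these examples, both in terms of identities and in terms of embeddings.

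The main result concerns identities. Sartayev \cite{sar} found by computer that the multilinear components of the free algebra have dimensions $1,2,6,20,74,301$ up to degree six. To our knowledge, the structure in general degree was unknown. We prove that, in characteristic zero, the free algebra embeds in the direct product of the free Lie algebra and the algebra of differential polynomials (Theorem~\ref{free}). So the two kinds of examples generate the whole variety. Together with a theorem of Molev \cite{molev}, the proof shows that the multilinear component of degree $n$ has dimension
\begin{equation}\label{dim}
(n-1)!+\sum_{r=1}^{n-1}\mathsf p(r)\,I(n,n-1-r),
\end{equation}
where $\mathsf p(r)$ counts the partitions of $r$ and $I(n,k)$ counts the permutations of $n$ letters with $k$ inversions.

We also solve two embedding problems. Sartayev \cite{sar} conjectured that every transposed Poisson algebra embeds in a Poisson algebra with a derivation $d$, in such a way that $a\circ b=a\,d(b)$. This was known for the algebras arising from Novikov--Poisson algebras \cite{kn} and for complex algebras of dimension three \cite{zhsc}. We prove it in general (Theorem~\ref{embed}). The second problem is the speciality of the Kantor double. It was known in the unital case \cite{mcc} and for algebras arising from generalized Novikov--Poisson algebras \cite{zz}, which include the mutations above \cite{fo26}. We prove that the double is always special (Theorem~\ref{kantor}), although the analogous statement for Poisson algebras is false \cite{mcc}. Both theorems hold in every characteristic different from two.

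Several of our tools have earlier sources. The use of $\frac12$-derivations in this subject comes from \cite{fkl}. The idea of recovering functions as operators on a Lie algebra of vector fields, with the standard polynomial of degree three acting as a Wronskian, is due to Razmyslov \cite{raz}; see also \cite{fil}. Proposition~\ref{key} is a commutative counterpart of the problem on weak identities discussed in \cite[Section 5.3]{dl}. The grading in Section~\ref{s4} is, up to sign, the weight grading of \cite{ks}, and a bracket of the form \eqref{omega} appears in \cite{kp}. The matrices in Section~\ref{s5} are those of McCrimmon \cite{mcc}, up to normalization.

In Section~\ref{s2} we attach a commutative algebra of operators to every transposed Poisson algebra. Section~\ref{s3} describes the free algebra. Sections~\ref{s4} and~\ref{s5}, which do not depend on Section~\ref{s3}, contain the two embedding theorems. Section~\ref{s6} collects some consequences.

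\section{A commutative algebra of $\frac12$-derivations}\label{s2}

Throughout, $\cP$ is a transposed Poisson algebra of any dimension, possibly without unit. Write $P_a(b)=a\circ b$ and $Q_a(b)=[a,b]$, and put $\partial_af=Q_af-fQ_a$ for $f\in\operatorname{End}(\cP)$. The symbol $\cyc$ denotes a sum over the cyclic permutations of three letters, which are $a,b,c$ unless the context indicates others.

An operator $f$ is a \emph{$\frac12$-derivation} if $2f([a,b])=[f(a),b]+[a,f(b)]$. This is equivalent to
\begin{equation}\label{sym}
(\partial_af)(b)=(\partial_bf)(a).
\end{equation}
Each $P_a$ is a $\frac12$-derivation. If $f$ is one, then so is $\partial_af$, because $Q_a$ is a derivation of the bracket, and
\begin{equation}\label{half}
(\partial_af)(b)=\tfrac12\bigl([a,f(b)]+[b,f(a)]\bigr).
\end{equation}
We will study the $\frac12$-derivations
$$T(a_1,\dots,a_i)=\partial_{a_1}\cdots\partial_{a_{i-1}}P_{a_i},\qquad i\geq1,$$
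and we call $i$ their length.

\begin{lemma}\label{T}
The following relations hold.
\begin{enumerate}
\item $T(\dots,a,b,\dots)-T(\dots,b,a,\dots)=T(\dots,[a,b],\dots)$.
\item $T(a,a_2,\dots,a_i)(b)=T(b,a_2,\dots,a_i)(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $[\partial_a,\partial_b]=\partial_{[a,b]}$, and \eqref{half} gives $\partial_aP_b-\partial_bP_a=P_{[a,b]}$. This proves i). Relation ii) is the commutativity of $\circ$ if $i=1$, and is \eqref{sym} otherwise.
\end{proof}

\begin{lemma}\label{mu}
Let $\mu$ be a linear map from $\cP$ to its space of $\frac12$-derivations such that $\mu(a)(b)=\mu(b)(a)$. Then $\cyc\mu(a)([b,c])=0$.
\end{lemma}
\begin{proof}
Twice the sum is $\cyc[\mu(a)(b),c]-\cyc[\mu(c)(a),b]=0$.
\end{proof}

Let $\cA$ be the subalgebra of $\operatorname{End}(\cP)$ generated by the identity and all the operators $T(a_1,\dots,a_i)$. It is stable under every $\partial_a$.

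\begin{proposition}\label{comm}
The algebra $\cA$ is commutative, and all its elements are $\frac12$-derivations.
\end{proposition}
\begin{proof}
If $f,h$ are commuting $\frac12$-derivations, then \eqref{half} gives
\begin{equation}\label{skew}
4[\partial_af,h](b)=[a,fh(b)]+[fh(a),b]-[f(a),h(b)]-[h(a),f(b)],
\end{equation}
which is skew-symmetric in $a,b$.

We show that two generators commute by induction on the sum of their lengths. Two generators of length one commute by associativity. Let $h$ be a generator, let $i\geq2$, and consider
$$[T(a_1,\dots,a_i),h](b).$$
By Lemma~\ref{T} i) and induction, this is symmetric in $a_1,a_2$. By induction $T(a_2,\dots,a_i)$ commutes with $h$, so \eqref{skew} shows that it is skew-symmetric in $a_1,b$. A cyclic permutation of $a_1,a_2,b$ therefore changes its sign. As this permutation has order three, the expression is zero.

Finally, $\partial_a(fh)=f\partial_ah+h\partial_af$ for $f,h\in\cA$, so \eqref{sym} passes from the generators to all of $\cA$.
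\end{proof}

\section{Free transposed Poisson algebras}\label{s3}

In this section $\F$ has characteristic zero. Let $X=\{x_1,x_2,\dots\}$, and let $\cL$ and $\cF$ be the free Lie algebra and the free transposed Poisson algebra on $X$. Let $\F\{X\}$ be the polynomial algebra in the variables $x_i^{(l)}$, $l\geq0$, with the derivation $D(x_i^{(l)})=x_i^{(l+1)}$ and the bracket \eqref{wr}. We write $\eps$ for the homomorphisms from $\cL$ and $\cF$ to $\F\{X\}$ that fix $X$. For a multigraded space $M$, we write $M(n)$ for its component that is multilinear in $x_1,\dots,x_n$.

We first find the relations between products of Lie elements in $\F\{X\}$, and then reduce the study of $\cF$ to this problem.

\subsection{Products of Lie elements}

Let $\cR=\bigoplus_{j\geq0}\cR_j$ be the quotient of the symmetric algebra $S(\cL)$, whose product is written with a dot, by the ideal generated by the elements
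$$\theta(a,b,c)=\cyc a\cdot[b,c],\qquad a,b,c\in\cL.$$
Thus $\cR_1=\cL$. Endomorphisms of $\cL$ induce endomorphisms of $\cR$, and each $Q_a$ induces a derivation. The map $\eps$ extends to an algebra homomorphism $\cR\to\F\{X\}$, since the bracket \eqref{wr} satisfies $\cyc a[b,c]=0$.

The free associative algebra $\F\langle X\rangle\supset\cL$ acts on $\cL$ by $(a_1\cdots a_l)(b)=[a_1,[\dots,[a_l,b]\dots]]$. We call $f\in\F\langle X\rangle$ \emph{balanced} if $f(a)\cdot b=a\cdot f(b)$ in $\cR_2$ for all $a,b\in\cL$.

\begin{lemma}\label{bal}
Let $a,b,c,x,y\in\cL$.
\begin{enumerate}
\item In $\cR_2$ we have $\cyc a\cdot[[b,c],x]=0$ and $\cyc[b,c]\cdot[a,x]=0$.
\item The element $W(a,b,c)=\cyc a[b,c]$ of $\F\langle X\rangle$ is balanced.
\item If $f$ is balanced, then so is $\partial_af=af-fa$, and
$$f([a,b])\cdot y=[f(a),b]\cdot y+(\partial_af)(b)\cdot y.$$
\end{enumerate}
\end{lemma}
\begin{proof}
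i) The two sums add up to $-Q_x\theta(a,b,c)=0$. By the Jacobi identity, their difference is $\cyc\theta(x,a,[b,c])=0$.

ii) Write $W=W(a,b,c)$ and $v=[[b,c],x]$. The relation $\theta(y,a,v)=0$ reads
$$y\cdot[a,v]=a\cdot[y,v]+[a,y]\cdot v.$$
Applying $Q_y$ to the first identity of i) gives $\cyc a\cdot[y,v]=\cyc[a,y]\cdot v$. Hence
$$y\cdot W(x)=2\cyc[a,y]\cdot[[b,c],x].$$
By the Jacobi identity, $W$ is also $\cyc[b,c]a$. The same computation with $a$ and $[b,c]$ interchanged, using the second identity of i), gives
$$y\cdot W(x)=2\cyc[[b,c],y]\cdot[a,x].$$
Comparing the two formulas, we see that $y\cdot W(x)$ is symmetric in $x,y$.

iii) Applying $Q_a$ to $f(x)\cdot y=x\cdot f(y)$ shows that $\partial_af$ is balanced. Thus $B(a,b,c)=a\cdot(\partial_bf)(c)$ is symmetric in $a,c$. Expanding $\theta(a,b,f(c))=0$, we get
$$B(a,b,c)-B(b,a,c)+\cyc a\cdot f([b,c])=0.$$
Sum this equation cyclically. The first two terms cancel, since $B(b,a,c)=B(c,a,b)$. So the last term is zero and $B$ is totally symmetric. In particular, $(\partial_bf)(a)\cdot y=(\partial_af)(b)\cdot y$. The claim follows because $f([a,b])=[f(a),b]+(\partial_bf)(a)$.
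\end{proof}

\begin{proposition}\label{key}
The map $\eps:\cR_j(n)\to\F\{X\}$ is injective for all $j\geq2$ and all $n$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n\leq2$ being clear. Let $n\geq3$, write $x=x_{n-1}$ and $y=x_n$, and let $\varphi\in\cR_j(n)$ satisfy $\eps(\varphi)=0$. We will lower the order of $\varphi$ in $y$ and then in $x$, and conclude that $\varphi$ is symmetric in these variables.

\emph{Step 1.} The space $\cR_j(n)$ is spanned by the multilinear elements
\begin{equation}\label{span}
b_1\cdot\ldots\cdot b_{j-1}\cdot(a_1\cdots a_l)(y),
\end{equation}
where the $a_i,b_i$ are Lie monomials. Let $H_l$ be the span of those with at most $l$ letters $a_i$, and put $H_{-1}=0$. Modulo $H_{l-1}$, the element \eqref{span} is symmetric in the $a_i$. It is also symmetric in $b_1,a_1$, by the relation $\theta(b_1,a_1,(a_2\cdots a_l)(y))=0$. So it is symmetric in all its $j-1+l$ letters.

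The resulting map on $S^{j-1+l}(\cL)(n-1)$ kills the multiples of $\theta(a,b,c)$. Indeed, if $j\geq3$ we place the two factors of $\theta$ in the positions $b_1,b_2$. If $j=2$ we place them in the positions $b_1,a_1$ and use Lemma~\ref{bal} i). We obtain surjections
\begin{equation}\label{sigma}
\sigma_l:\cR_{j-1+l}(n-1)\longrightarrow H_l/H_{l-1}.
\end{equation}
If an element of $H_l$ represents $\sigma_l(s)$, then the coefficient of $y^{(l)}$ in its image under $\eps$ is $\eps(s)$. By induction, $\varphi\in H_l$ therefore implies $\varphi\in H_{l-1}$ whenever $j-1+l\geq2$. Hence $\varphi=0$ if $j\geq3$.

From now on $j=2$. Then $\varphi\in H_0$, so $\varphi=u(x)\cdot y$ for some $u\in\F\langle X\rangle(n-2)$.

\emph{Step 2.} Let $G_l\subseteq\F\langle X\rangle(n-2)$ be the span of the multilinear products $fa_1\cdots a_i$ with $i\leq l$, where $f$ is balanced and the $a_1,\dots,a_i$ are Lie elements. As $1$ is balanced, $u$ lies in some $G_l$. For balanced $f$ we have $\eps(f(v))y=\eps(v)\eps(f(y))$. Thus $\eps(g(x))$ has order at most $l$ in $x$ for every $g\in G_l$.

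We claim that, if $l\geq1$, we can replace $u$ by an element of $G_{l-1}$ without changing $\varphi$. By Lemma~\ref{bal} iii), each term $fa_1\cdots a_l$ can be replaced by
$$f(a_1)a_2\cdots a_l+(\partial_{a_1}f)a_2\cdots a_l.$$
So we may assume that $u=u_1+u_2$, where $u_1$ is a combination of products of $l$ Lie elements and $u_2\in G_{l-1}$. Let $s\in S^l(\cL)(n-2)$ be the corresponding combination of commutative products. The coefficient of $x^{(l)}y$ in $\eps(\varphi)$ is $\eps(s)$, so $\eps(s)=0$.

If $l\geq2$, then by induction $s$ is a combination of multilinear elements $\theta(a,b,c)\cdot a_3\cdot\ldots\cdot a_l$. Reordering a product of $l$ Lie elements changes it by an element of $G_{l-1}$. Hence $u_1$ is congruent modulo $G_{l-1}$ to a combination of elements $W(a,b,c)a_3\cdots a_l$. These lie in $G_{l-2}$ by Lemma~\ref{bal} ii).

If $l=1$, then $u_1=s\in\cL$, and by induction $s\cdot x=0$ in $\cR_2(n-1)$. Substituting for $x$ gives $s\cdot\cL=0$. Thus $[s,x]\cdot y=s\cdot[x,y]-Q_x(s\cdot y)=0$, and $u_1$ can be dropped. This proves the claim.

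\emph{Step 3.} We may now take $u\in G_0$. Then $u$ is balanced, so $\varphi=u(x)\cdot y$ is symmetric in $x,y$. Thus one transposition acts trivially on the $S_n$-module $\ker\eps\cap\cR_2(n)$. Its conjugates generate $S_n$, so $\varphi$ is totally symmetric. Consequently $n!\,\varphi$ is the full linearization of $\varphi(x,\dots,x)$. The latter is zero, because for $n\geq3$ each term of $\varphi$ contains a bracket.
\end{proof}

\subsection{The structure theorem}

The defining identities are homogeneous in the number of products $\circ$. So $\cF=\bigoplus_{m\geq0}\cF_m$, where $\cF_m$ is spanned by the monomials with $m$ such products. Regard $\cL$ as a transposed Poisson algebra with zero product. The natural map $\cF\to\cL$ identifies $\cF_0$ with $\cL$ and has kernel $\cF_+=\bigoplus_{m\geq1}\cF_m$.

For a partition $\lambda=(\lambda_1,\dots,\lambda_m)$ of $r\geq1$ and $a_1,\dots,a_{r+1}\in\cL$, set
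$$\Phi_\lambda(a_1,\dots,a_{r+1})=T(a_1,\dots,a_{\lambda_1})\cdots T(a_{r-\lambda_m+1},\dots,a_r)(a_{r+1})\in\cF_m,$$
where the $i$-th operator has length $\lambda_i$. Let $\cF_m^r$ be the span of the values of all $\Phi_\lambda$ such that $\lambda$ has $m$ parts and $|\lambda|\leq r$.

\begin{lemma}\label{filt}
For $m\geq1$ we have $\cF_m=\bigcup_r\cF_m^r$. If $\lambda$ is a partition of $r$ with $m$ parts, then $\Phi_\lambda$ induces a linear map $\cR_{r+1}\to\cF_m^r/\cF_m^{r-1}$.
\end{lemma}
\begin{proof}
Let $a,b\in\cL$, and let $f,h$ be products, possibly empty, of operators $T$ with arguments in $\cL$. By Proposition~\ref{comm},
$$f(a)\circ h(b)=fhP_a(b),\qquad [f(a),h(b)]=fh([a,b])+(f\partial_bh-h\partial_bf)(a).$$
So the elements $f(a)$ span a subalgebra containing $X$, which proves the first assertion.

The operators in $\Phi_\lambda$ commute, so any one of them can be applied first. By Lemma~\ref{T} ii), the first argument of each operator can be interchanged with $a_{r+1}$. By Lemma~\ref{T} i), the arguments of each operator can be permuted modulo $\cF_m^{r-1}$. Hence $\Phi_\lambda$ is totally symmetric modulo $\cF_m^{r-1}$. It kills the multiples of $\theta(a,b,c)$ because $\cyc T(a,a_2,\dots,a_{\lambda_1})([b,c])=0$, by Lemma~\ref{mu}.
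\end{proof}

\begin{theorem}\label{free}
Over a field of characteristic zero, the homomorphism
$$\cF\longrightarrow\cL\times\F\{X\},\qquad x_i\longmapsto(x_i,x_i),$$
is injective. Equivalently, an identity holds in all transposed Poisson algebras if and only if it holds in all Lie algebras with zero product and in $\F[t]$ with the bracket $fg'-f'g$.
\end{theorem}
\begin{proof}
The two statements are equivalent because no non-zero differential polynomial vanishes identically on $\F[t]$. By linearization, it suffices to show that if $\varphi\in\cF_+(n)$ and $\eps(\varphi)=0$, then $\varphi=0$. Since $\eps$ maps $\cF_m(n)$ to polynomials with exactly $n-1-m$ derivatives, we may assume $\varphi\in\cF_m(n)$.

Adjoin a differential variable $q$. Give $\F\{X,q\}$ the product $a\circ b=qab$ and the bracket \eqref{wr}, and let $\eta:\cF\to\F\{X,q\}$ be the homomorphism that fixes $X$. The map $a\mapsto qa$ embeds this algebra in $\F\{X,q\}[q^{-1}]$, taken with its ordinary product and the bracket of the derivation $q^{-1}D$. As $\eps(\varphi)=0$, the element $\varphi$ is an identity of the latter algebra. Hence $\eta(\varphi)=0$.

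In $\F\{X,q\}$, the operator $P_a$ is multiplication by $qa$, and $\partial_a$ sends multiplication by $g$ to multiplication by $aD(g)$. Therefore, for $|\lambda|=r$,
\begin{equation}\label{symbol}
\eta\bigl(\Phi_\lambda(a_1,\dots,a_{r+1})\bigr)=q^{(\lambda_1-1)}\cdots q^{(\lambda_m-1)}\,\eps(a_1)\cdots\eps(a_{r+1})+\cdots,
\end{equation}
where the omitted terms have fewer than $r-m$ derivatives on the factors $q$.

Suppose $\varphi\in\cF_m^r$. By Lemma~\ref{filt}, its class modulo $\cF_m^{r-1}$ is $\sum_\lambda\Phi_\lambda(s_\lambda)$ with $s_\lambda\in\cR_{r+1}(n)$. Distinct partitions give distinct monomials in $q$ in \eqref{symbol}, so $\eps(s_\lambda)=0$ for all $\lambda$. Since $r+1\geq2$, Proposition~\ref{key} gives $s_\lambda=0$. Thus $\varphi\in\cF_m^{r-1}$. Repeating the argument, we reach $\varphi\in\cF_m^{m-1}=0$.
\end{proof}

\subsection{The dimensions of the operad}

The Lie algebra $\eps(\cL)$ is the free algebra of the variety generated by $W_1=\F[t]\frac{d}{dt}$. Molev \cite{molev} proved that $\eps(\cL(n))$ is isomorphic to the space of $S_n$-harmonic polynomials of degree $n-1$. In particular,
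\begin{equation}\label{molev}
\dim\eps(\cL(n))=I(n,n-1).
\end{equation}
Choose a set $\mathcal B_1(n)$ of Lie monomials whose images form a basis of $\eps(\cL(n))$. For $j\geq2$, put $\mathcal B_j(1)=\emptyset$ and define recursively the sets of $j$-tuples
$$\mathcal B_j(n)=\bigl\{\bigl(a_1,\dots,a_{j-1},(a_j\cdots a_i)(x_n)\bigr):\ i\geq j-1,\ (a_1,\dots,a_i)\in\mathcal B_i(n-1)\bigr\}.$$

\begin{theorem}\label{basis}
The elements $\Phi_\lambda(\mathbf a)$, where $\lambda$ is a non-empty partition and $\mathbf a\in\mathcal B_{|\lambda|+1}(n)$, form a basis of $\cF_+(n)$. The dimension of $\cF(n)$ is given by \eqref{dim}.
\end{theorem}
\begin{proof}
By Proposition~\ref{key}, the map \eqref{sigma} is bijective when $j-1+l\geq2$, and for $j=2$ the space $H_0$ is isomorphic to $\eps(\cL(n-1))$. By induction on $n$, the products of the tuples in $\mathcal B_j(n)$ form a basis of $\cR_j(n)$ for $j\geq2$. We have $I(n,k)=\sum_{l=0}^kI(n-1,k-l)$ for $k<n$, so \eqref{molev} gives $|\mathcal B_j(n)|=I(n,n-j)$.

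By Lemma~\ref{filt}, formula \eqref{symbol} and Proposition~\ref{key}, the maps $\Phi_\lambda$ give an isomorphism
$$\bigoplus_\lambda\cR_{r+1}(n)\longrightarrow\cF_m^r(n)/\cF_m^{r-1}(n),$$
where $\lambda$ runs over the partitions of $r$ with $m$ parts. Sum over $m$ and $r$, and add $\dim\cL(n)=(n-1)!$.
\end{proof}

\begin{remark}
Formula \eqref{dim} gives $1,2,6,20,74,301,1385,7511$ for $n\leq8$. The first six values are those computed in \cite{sar}.
\end{remark}

\section{Transposed Poisson algebras as mutations}\label{s4}

From now on $\F$ is any field of characteristic different from two. We construct a $\mathbb Z$-graded Poisson algebra $U$ with $U_1=\cP$ and $U_0=\cA$.

\subsection{The commutative algebra $U$}

Let $S=\bigoplus_{j\geq0}S_j$ be the symmetric algebra of the $\cA$-module $\cP$, so that $S_0=\cA$ and $S_1=\cP$. For $i\in\mathbb Z$, let $U_i$ be the space of $S$-linear maps $S_{\geq-i}\to S$ that are homogeneous of degree $i$. For $i\geq0$ we identify $U_i$ with $S_i$. Put $U=\bigoplus_iU_i$. This is a truncated form of the ideal transform of commutative algebra.

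Let $u\in U_i$ and $v\in U_j$, with $i\leq0$ or $j\geq0$. Then $s\mapsto u(v(s))$ is defined on $S_{\geq-i-j}$, and we let both $uv$ and $vu$ be this map. The definition is unambiguous: if $i,j\leq0$, then both composites send $st$ to $u(s)v(t)$ for $s\in S_{\geq-i}$ and $t\in S_{\geq-j}$. Any product of three homogeneous elements is their composite, with the factors of negative degree placed on the left. So $U$ is an associative commutative algebra containing $S$.

\begin{lemma}\label{faith}
\begin{enumerate}
\item If $u\in U_i$ and $uS_r=0$ for some $r$ with $0\leq r\leq1-i$, then $u=0$.
\item If $\mu:\cP\to\cA$ is linear and $\mu(a)(b)=\mu(b)(a)$, then there is $m\in U_{-1}$ with $ma=\mu(a)$ for all $a\in\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
For i), it suffices by induction to treat $r=1$. If $i=0$, we use that $\cA$ acts faithfully on $\cP$. If $i<0$, we use that $S_{\geq-i}=\cP S_{\geq-i-1}$.

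For ii), the map $\mu$ is $\cA$-linear, since $\mu(fa)(b)=\mu(b)(fa)=f\mu(a)(b)$. Hence the expression $\mu(a_1)a_2\cdots a_j$ is symmetric and $\cA$-multilinear, and we take it as $m(a_1\cdots a_j)$.
\end{proof}

\begin{lemma}\label{der}
\begin{enumerate}
\item Let $B:U^r\to U$ be a derivation in each argument, homogeneous of degree at most $1-r$. If $B$ vanishes on $\cP^r$, then $B=0$.
\item Every derivation $B:S\to U$ of degree $-r\leq0$ extends to a derivation of $U$ of the same degree.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Let $r=1$, let $u\in U_{-k}$ with $k\geq0$, and let $s$ be a product of $k+1$ elements of $\cP$. Then $us\in\cP$, so $B(u)s=0$. By Lemma~\ref{faith} i), $B(u)=0$. As $U$ is generated by its elements of degree at most one, $B=0$. For general $r$, replace the arguments one at a time by homogeneous elements of degree at most one. At each step we deal with a derivation of degree at most zero that vanishes on $\cP$.

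ii) Let $u\in U_{-k}$ with $k\geq1$. The map $s\mapsto B(us)-uB(s)$ on $S_{\geq k}$ is $S$-linear of degree $-k-r$. Define $B(u)\in U_{-k-r}$ to be its restriction to $S_{\geq k+r}$. Then $B(us)=B(u)s+uB(s)$ for $s\in S_{\geq k+r}$, and hence for $s\in S_{\geq k}$ by Lemma~\ref{faith} i).

Thus $\Delta(u,v)=B(uv)-B(u)v-uB(v)$ vanishes whenever $\deg u+\deg v\geq0$. Suppose $\deg u+\deg v=-N<0$, with $\deg u<0$. For $s\in S_N$ we have
$$\Delta(u,v)s=u\Delta(v,s)+\Delta(u,vs)-\Delta(uv,s)=0.$$
So $\Delta(u,v)=0$ by Lemma~\ref{faith} i).
\end{proof}

\subsection{The embedding}

Let $E$ be the derivation of $U$ given by $E(u)=iu$ for $u\in U_i$.

\begin{proposition}\label{pois}
There is a Poisson bracket on $U$ such that $\{U_i,U_j\}\subseteq U_{i+j-1}$, $\{a,b\}=[a,b]$ and $\{a,f\}=\partial_af$ for $a,b\in\cP$ and $f\in\cA$.
\end{proposition}
\begin{proof}
For $a\in\cP$, the maps $f\mapsto\partial_af$ and $b\mapsto[a,b]$ define a derivation of $S$. Extend it to a derivation $Y_a$ of $U$. For $f\in\cA$, Proposition~\ref{comm} and Lemma~\ref{faith} ii) give $f'\in U_{-1}$ with $f'a=\partial_af$. Put $Y_f=-f'E$. The equalities
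$$Y_{fh}=fY_h+hY_f,\qquad Y_{fa}=fY_a+aY_f$$
hold on $\cP$, so they hold on $U$ by Lemma~\ref{der} i). Hence $Y$ extends to a derivation $s\mapsto Y_s$ from $S$ to the module $\operatorname{Der}(U)$. We have $Y_s(t)=-Y_t(s)$ for $s,t\in S$, since this holds on $\cA\cup\cP$.

For $u$ of negative degree, let $Y_u$ be the extension to $U$ of the derivation $s\mapsto-Y_s(u)$ of $S$. Now $Y_u$ is defined for all $u\in U$ and satisfies $Y_u(s)=-Y_s(u)$ for $s\in S$. The derivation $Y_{uv}-uY_v-vY_u$ therefore vanishes on $S$. By Lemma~\ref{der} i), it is zero if $\deg u+\deg v\leq1$. It is also zero if $u,v\in S$. In the remaining case we may take $u\in U_{-k}$ and $v=st$, with $s\in S_k$ and $t\in S$, and then
$$Y_{ust}=usY_t+tY_{us}=uY_{st}+stY_u.$$

So $\{u,v\}=Y_u(v)$ is a biderivation of degree $-1$. Lemma~\ref{der} i), applied to $\{u,v\}+\{v,u\}$, shows that it is skew-symmetric. Its Jacobiator is then a triderivation of degree $-2$ that vanishes on $\cP^3$, and so it is zero.
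\end{proof}

A transposed Poisson algebra is \emph{special as a Gelfand--Dorfman algebra} if it is a Lie subalgebra of a Poisson algebra having a derivation $d$ of both operations such that $a\circ b=a\,d(b)$; see \cite{ks,sar}.

\begin{theorem}\label{embed}
Let $\cP$ be a transposed Poisson algebra over a field of characteristic different from two. There is $q\in U_{-1}$ such that $d=qE$ is a derivation of the Poisson algebra $U$ and
$$a\circ b=qab=a\,d(b),\qquad[a,b]=\{a,b\}\qquad\text{for all }a,b\in\cP=U_1.$$
In particular, $\cP$ is special as a Gelfand--Dorfman algebra.
\end{theorem}
\begin{proof}
Lemma~\ref{faith} ii) gives $q\in U_{-1}$ with $qa=P_a$, and the displayed formulas follow. The map $d\{u,v\}-\{du,v\}-\{u,dv\}$ is a biderivation of degree $-2$. At $a,b\in\cP$ its value is $P_{[a,b]}+\partial_bP_a-\partial_aP_b$, which is zero by Lemma~\ref{T} i). So it vanishes by Lemma~\ref{der} i).
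\end{proof}

\section{Speciality of the Kantor double}\label{s5}

The Kantor double of $\cP$ is the superalgebra $\mathfrak J(\cP)=\cP\oplus\cP^s$, where $\cP^s$ is an odd copy of $\cP$ and
$$a*b=a\circ b,\qquad a*b^s=a^s*b=(a\circ b)^s,\qquad a^s*b^s=[a,b].$$
It is \emph{special} if it embeds in an associative superalgebra equipped with the product $\frac12(uv+(-1)^{|u||v|}vu)$.

In the unital case, the double is represented by matrices of differential operators \cite{mcc}. In general such operators only detect $qa=P_a$, which may be zero for $a\neq0$. We will show that the required expressions can be divided by $q$ in a consistent way.

\subsection{Some identities of $U$}

Put $\delta(u)=\{u,q\}$. This is a derivation of both operations of $U$, it has degree $-2$, and $\delta(q)=0$. Expanding $d\{u,v\}=\{du,v\}+\{u,dv\}$ with $d=qE$, we get
\begin{equation}\label{omega}
q\{u,v\}=E(u)\delta(v)-\delta(u)E(v).
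\end{equation}
Consider the skew-symmetric triderivations
$$\Theta(u,v,w)=\cyc E(u)\{v,w\},\qquad\Theta'(u,v,w)=\cyc\delta(u)\{v,w\}.$$

\begin{lemma}\label{theta}
We have $U_{<0}\,\Theta(\cP,\cP,\cP)=0$, $\Theta(U_{<0},U,U)=0$ and $\Theta'=0$.
\end{lemma}
\begin{proof}
Let $a,b,c\in\cP$ and $\vartheta=\Theta(a,b,c)\in U_2$. For $m\in U_{-1}$, Lemma~\ref{mu} with $\mu(a)=ma$ gives $m\vartheta=0$. For $m\in U_{-k}$ with $k\geq1$, it follows that $m\vartheta S_{k-1}=0$. So $m\vartheta=0$ by Lemma~\ref{faith} i).

Let $s$ be a product of $k$ elements of $\cP$ and put $f=ms\in\cA$. By the first assertion, $m\Theta(s,b,c)=0$. Hence
$$s\,\Theta(m,b,c)=\Theta(f,b,c)=(\partial_cf)(b)-(\partial_bf)(c)=0.$$
By Lemma~\ref{faith} i), $\Theta(m,b,c)=0$. Then $\Theta(m,\cdot,\cdot)=0$ by Lemma~\ref{der} i).

Since $\delta E=E\delta+2\delta$, the second assertion gives $\delta(\vartheta)=2\Theta'(a,b,c)$. For $x\in\cP$, the element $\{x,\vartheta\}$ is a sum of values of $\Theta$ on $\cP^3$. So \eqref{omega} and the first assertion give
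$$x\,\delta(\vartheta)=q\{x,\vartheta\}+2\delta(x)\vartheta=0.$$
As $\delta(\vartheta)\in\cA$, it is zero. Thus $\Theta'$ vanishes on $\cP^3$, and Lemma~\ref{der} i) applies.
\end{proof}

\subsection{Evaluation of differential polynomials}

Let $V_{n,k}\subset\F\{X\}$ be the span of the monomials $x^\alpha=x_1^{(\alpha_1)}\cdots x_n^{(\alpha_n)}$ with $|\alpha|=k$. For $\varphi\in V_{n,k}$, we write $\varphi(u_1,\dots,u_n)$ for its value in the differential algebra $(U,\delta)$. If $2k<n$ and $a_1,\dots,a_n\in\cP$, we define
\begin{equation}\label{ev}
\varphi\langle a_1,\dots,a_n\rangle=q^{n-1-2k}\varphi(a_1,\dots,a_n)\in\cP.
\end{equation}

We need to extend this to $n=2k$. Define a linear form on $V_{2k,k}$ by
$$\res(x^\alpha)=\prod_{i=1}^n\ \prod_{0\leq s<\alpha_i}(1-2s).$$
Let $e_1,\dots,e_n$ be the unit multi-indices. For $|\beta|=k-1$ and $i\neq j$, put
\begin{align*}
r_{ij}(\beta)&=(1-2\beta_i)x^{\beta+e_j}-(1-2\beta_j)x^{\beta+e_i}\in V_{2k,k},\\
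c_{ij}(\beta)&=\{\delta^{\beta_i}a_i,\delta^{\beta_j}a_j\}\prod_{l\neq i,j}\delta^{\beta_l}a_l\in\cP.
\end{align*}
By \eqref{omega}, the value of $r_{ij}(\beta)$ at $a_1,\dots,a_n$ is $q\,c_{ij}(\beta)$.

\begin{proposition}\label{div}
Let $n=2k\geq2$. The elements $r_{ij}(\beta)$ span $\ker(\res)$. There is a unique linear map $\varphi\mapsto\varphi\langle a_1,\dots,a_n\rangle$ from $\ker(\res)$ to $\cP$ that sends every $r_{ij}(\beta)$ to $c_{ij}(\beta)$.
\end{proposition}
\begin{proof}
Both families are skew-symmetric in $i,j$. For distinct $i,j,l$ and $|\gamma|=k-2$, direct expansion gives
\begin{gather}
(1-2\beta_l)r_{ij}(\beta)+(1-2\beta_i)r_{jl}(\beta)+(1-2\beta_j)r_{li}(\beta)=0,\label{A}\\
r_{ij}(\gamma+e_l)+r_{jl}(\gamma+e_i)+r_{li}(\gamma+e_j)=0.\label{B}
\end{gather}
By Lemma~\ref{theta}, the $c_{ij}$ satisfy the same relations. Indeed, the second sum becomes a multiple of a value of $\Theta'$. The first becomes $y\,\Theta(\delta^{\beta_i}a_i,\delta^{\beta_j}a_j,\delta^{\beta_l}a_l)$, where either an argument of $\Theta$ has negative degree or $y\in U_{-1}$.

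Let $z(\alpha)$ be the position of the first zero of $\alpha$. By descending induction on $i\leq k+1$, we define $h(x^\alpha)\in\cP$ for $|\alpha|=k$ and $z(\alpha)\geq i$, so that the linear extension of $h$ satisfies
\begin{equation}\label{h}
h(r_{jl}(\beta))=c_{jl}(\beta)\qquad\text{whenever }j\neq l\text{ and }z(\beta)\geq i.
\end{equation}
For $i=k+1$ there is no such $\beta$, and the only $\alpha$ is $\omega=e_1+\dots+e_k$. Put $h(x^\omega)=0$.

Let $z(\alpha)=i\leq k$. Since $|\alpha|>i-1$, there is $j$ with $\alpha_j\geq1$ and $z(\alpha-e_j)=i$. For $\beta=\alpha-e_j$ we have
\begin{equation}\label{red}
r_{ij}(\beta)=x^\alpha-(1-2\beta_j)x^{\beta+e_i},\qquad z(\beta+e_i)>i.
\end{equation}
So the equation $h(r_{ij}(\beta))=c_{ij}(\beta)$ prescribes $h(x^\alpha)$. If $l$ is another possible choice of $j$, apply \eqref{B} to $\gamma=\alpha-e_j-e_l$. The middle term satisfies \eqref{h} by induction, because $z(\gamma+e_i)>i$. Hence the two prescriptions agree.

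We now have $h(r_{ij}(\beta))=c_{ij}(\beta)$ for every $\beta$ with $z(\beta)=i$ and every $j\neq i$. As $1-2\beta_i=1$, relation \eqref{A} gives the remaining cases of \eqref{h}. This completes the induction.

By \eqref{red}, the space $V_{2k,k}$ is spanned by $x^\omega$ and the $r_{ij}(\beta)$. Since $\res(r_{ij}(\beta))=0$ and $\res(x^\omega)=1$, the $r_{ij}(\beta)$ span $\ker(\res)$. The required map is the restriction of $h$.
\end{proof}

Call $\varphi\in V_{n,k}$ \emph{admissible} if $2k<n$, or if $2k=n$ and $\res(\varphi)=0$. We have defined $\varphi\langle a_1,\dots,a_n\rangle$ for all admissible $\varphi$. It is multilinear in the $a_i$ and compatible with permutations of the variables, as one sees on the spanning elements.

\begin{lemma}\label{sub}
Let $\varphi\in V_{n,k}$ be admissible.
\begin{enumerate}
\item The polynomial $\psi(x,y,\dots)=\varphi(xy,\dots)$ is admissible, and $\psi\langle a,b,\dots\rangle=\varphi\langle a\circ b,\dots\rangle$.
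\item If $2k<n$, then $\psi(x,y,\dots)=\varphi(xy'-x'y,\dots)$ is admissible, and $\psi\langle a,b,\dots\rangle=\varphi\langle[a,b],\dots\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
When both sides are defined by \eqref{ev}, the equalities follow from $\delta(q)=0$, $a\circ b=qab$ and \eqref{omega}. Two cases remain.

In i), let $n=2k$ and $\varphi=r_{ij}(\beta)$. We must show that $c_{ij}(\beta)$, computed with $a_1=qab$, equals $\varphi(ab,a_2,\dots,a_n)$. If $1\notin\{i,j\}$, this is \eqref{omega}. Otherwise we may take $i=1$. Put $u=\delta^{\beta_1}(ab)$, which has degree $2-2\beta_1$, and $v=\delta^{\beta_j}a_j$. The claim follows from
$$\{qu,v\}=q\{u,v\}-u\,\delta(v)=(1-2\beta_1)u\,\delta(v)-(1-2\beta_j)\delta(u)v.$$

In ii), let $n=2k+1$ and let $\varphi$ be a monomial with first factor $x_1^{(l)}$. We have
$$D^l(xy'-x'y)=\sum_{i+j=l}\binom li\Bigl((1-2i)x^{(i)}y^{(j+1)}-(1-2j)x^{(i+1)}y^{(j)}\Bigr),$$
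because the terms with the factors $2i$ and $2j$ cancel. This writes $\psi$ as a combination of elements $r_{12}(\beta)$. The claim follows from $\sum_{i+j=l}\binom li\{\delta^ia,\delta^jb\}=\delta^l[a,b]$.
\end{proof}

\subsection{The speciality theorem}

\begin{theorem}\label{kantor}
The Kantor double of every transposed Poisson algebra over a field of characteristic different from two is a special Jordan superalgebra.
\end{theorem}
\begin{proof}
Let $\mathfrak J=\mathfrak J(\cP)$, and let $N$ be the ideal of $\bigoplus_{n\geq1}\mathfrak J^{\otimes n}$ generated by the elements
$$u\otimes v+(-1)^{|u||v|}v\otimes u-2\,u*v.$$
We must show that $N\cap\mathfrak J=0$. We construct a linear map $\pi:\bigoplus_{n\geq1}\mathfrak J^{\otimes n}\to\mathfrak J$ that is the identity on $\mathfrak J$ and kills $N$.

For $x\in\F\{X\}$, consider the differential operator $L_x=4xD+2x'$ and the matrices
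$$\rho(x)=\begin{pmatrix}x&0\\0&x\end{pmatrix},\qquad\rho(x^s)=\begin{pmatrix}0&x\\L_x&0\end{pmatrix}.$$
As operators, $xL_y+L_yx=2L_{xy}$ and $xL_y-yL_x=L_xy-L_yx=2(xy'-x'y)$. Hence
\begin{equation}\label{rho}
\rho(u)\rho(v)+(-1)^{|u||v|}\rho(v)\rho(u)=2\rho(u*v)\qquad\text{for homogeneous }u,v\in\mathfrak J(\F\{X\}).
\end{equation}
The numbers $\binom{-1/4}{j}$ lie in $\mathbb Z[\frac12]$, since $-\frac14$ is a $p$-adic integer for every odd $p$. So we can define
$$\tau\Bigl(\sum_jg_jD^j\Bigr)=\sum_j\binom{-1/4}{j}D^j(g_j).$$

Let $\nu\in\{0,1\}^n$. Write $x_i^{[\nu_i]}$ for $x_i$ if $\nu_i=0$ and for $x_i^s$ if $\nu_i=1$. The first row of $\rho(x_1^{[\nu_1]})\cdots\rho(x_n^{[\nu_n]})$ has one non-zero entry, which contains $k=\lfloor|\nu|/2\rfloor$ factors $L$. Let $\varphi_\nu\in V_{n,k}$ be the image of this entry under $\tau$.

We claim that $\varphi_\nu$ is admissible. The only case with $2k\geq n$ is $n=2k$ and $\nu=(1,\dots,1)$. As the coefficients of $\varphi_\nu$ come from $\mathbb Z[\frac12]$, we may compute $\res(\varphi_\nu)$ over $\mathbb Q$. Substitute $x_i=\sqrt{2t}$ for all $i$, with $D=d/dt$. Each monomial $x^\alpha\in V_{2k,k}$ becomes the constant $\res(x^\alpha)$, and $x_iL_{x_{i+1}}$ becomes $8tD+2$. Moreover,
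$$t^jD^j=tD(tD-1)\cdots(tD-j+1),\qquad\tau(t^jD^j)=j!\binom{-1/4}{j}.$$
So $\tau$ evaluates polynomials in $tD$ at $-\frac14$. Therefore $\res(\varphi_\nu)=\tau\bigl((8tD+2)^k\bigr)=0$, as claimed.

Define $\pi(a_1^{[\nu_1]}\otimes\dots\otimes a_n^{[\nu_n]})$ to be $\varphi_\nu\langle a_1,\dots,a_n\rangle$ if $|\nu|$ is even, and the odd copy of this element if $|\nu|$ is odd. Then $\pi$ is the identity on $\mathfrak J$.

Write \eqref{rho} for two variables, multiply it on the left and on the right by the matrices of further distinct variables, and apply $\tau$ to the relevant entry of the first row. We obtain an identity
$$\varphi_\nu(\dots,x,y,\dots)\pm\varphi_{\nu'}(\dots,y,x,\dots)=2\varphi_{\nu''}(\dots,w,\dots).$$
Here the sign is negative and $w=xy'-x'y$ if both letters are odd. Otherwise the sign is positive and $w=xy$. In the first case $\nu''$ has a zero entry, so $\varphi_{\nu''}$ satisfies the hypothesis of Lemma~\ref{sub} ii). Evaluating the identity on elements of $\cP$ and using Lemma~\ref{sub}, we find that $\pi$ kills the corresponding spanning element of $N$. Hence $\pi(N)=0$.
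\end{proof}

\section{Further consequences and remarks}\label{s6}

We close with two consequences of Section~\ref{s3} and a comment on its hypothesis.

\subsection{The underlying Lie algebras}

Theorem~\ref{free} restricts the Lie algebras that carry a non-degenerate transposed Poisson product.

\begin{corollary}
Let $\F$ have characteristic zero. All values on $\cP$ of an identity of $\F[t]$ lie in $\{a\in\cP:a\circ\cP=0\}$. If this annihilator is zero, then $\cP$ belongs to the variety generated by $\F[t]$, and its Lie algebra satisfies every identity of $W_1$.
\end{corollary}
\begin{proof}
Let $\varphi$ be an identity of $\F[t]$ and let $y$ be a new variable. Then $\varphi\circ y$ lies in $\cF_+\cap\ker\eps$, which is zero.
\end{proof}

\subsection{Weak-Leibniz algebras}

In characteristic zero, polarization identifies weak-Leibniz algebras with transposed Poisson algebras \cite{dzh}. Hence the free weak-Leibniz algebra on $X$ is generated by the elements $(x_i,x_i)$ inside $\cL\times\F\{X\}$, with the product
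$$(a,f)(b,g)=\bigl([a,b],\ fg+fg'-f'g\bigr).$$
Its multilinear components have the dimensions \eqref{dim}.

\subsection{Prime characteristic}

The proof of Theorem~\ref{free} uses the characteristic only to linearize identities and to divide by $2$, $3$ and $n!$. So in characteristic $p>3$ the map of that theorem is injective on $\cF(n)$ for $n<p$. We do not know whether it is injective in all degrees.

\end{document}
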